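\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newdefinition{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\begin{frontmatter}
\title{Monadic second-order model-checking on matroids without a given decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decomposition-width measures how well a matroid can be described by a tree automaton.
We give a deterministic fixed-parameter algorithm which finds such a description for every matroid of bounded decomposition-width.
It accesses the matroid only by testing whether two of its minors are equal.
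As a consequence, on any class of matroids and for any encoding, the model-checking of monadic second-order formulas is fixed-parameter tractable in the decomposition-width if and only if this single test is.
Neither representability nor a pigeonhole property is assumed.
The result applies to all matroids given by their circuits, their bases or their ranked cyclic flats, and it extends to hypergraphs.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Monadic second-order logic, or $MSO$, expresses many hard problems, but its formulas can be checked in linear time on trees \cite{TW} and on graphs of bounded tree-width \cite{Cou90}.
A result of this kind has two parts. One first finds a tree which describes the input, and one then translates the formula into a formula about this tree.

For matroids represented over a fixed finite field, both parts can be carried out when the branch-width is bounded.
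This is a theorem of Hlin\v{e}n\'y \cite{Hli}. Strozecki \cite{Str} gave a simpler proof, whose main theorem translates formulas on such a matroid into formulas on a labeled tree, called an \emph{enhanced tree}.
Translations are also known for some non-representable matroids \cite{Kral,MT,Str}, when a suitable tree is part of the input.
Their exact range was determined by Funk, Mayhew and Newman \cite{FMN1}: a class can be described by a tree automaton if and only if it has bounded \emph{decomposition-width}, a parameter which goes back to Kr\'al' \cite{Kral}.

Much less is known about finding the tree. The most general result we are aware of is the one of \cite{FMN1,FMN2} on \emph{efficiently pigeonhole} classes.
It assumes that only a bounded amount of information crosses \emph{every} separation of small order, and that this information can be computed.
Any branch decomposition of small width is then suitable, and one is found by using the submodularity of the connectivity function \cite{OS}; see \cite{CKO,KO} for recent algorithms.
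For a general matroid this approach is not available. In rank three, for instance, every tree is a branch decomposition of small width, so connectivity does not tell the suitable trees from the others.

In this article, we find a tree for all matroids of bounded decomposition-width.
The algorithm uses one primitive, called \emph{comparison}: given two subsets of a set $U$, decide whether the same sets outside $U$ extend them to independent sets.
On a matroid with $n$ elements and decomposition-width $w$, it builds an enhanced tree in time $\eta(w)n^{9}$, for a computable function $\eta$ (Theorem~\ref{th:main}).
Comparison is itself expressed by a formula, so no efficient model-checking of formulas with free variables is possible unless comparison is efficient.
The sufficient condition of \cite{FMN1} is thus replaced by a necessary and sufficient one (Corollary~\ref{cor:iff}).
The gain is in generality: on matrices over a finite field, the earlier algorithms remain faster.

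We then show that comparison takes polynomial time for the usual explicit descriptions of a matroid, which gives unconditional algorithms for them.
Decomposition-width has close relatives for Boolean functions \cite{BS,dCS} and for hypergraphs \cite{Boj}, and our method also yields a fixed-parameter approximation of the rank-width of hypergraphs.

The algorithm repeatedly merges parts of the matroid, in the spirit of graph reduction \cite{ACPS}. Two arguments take the place of submodularity.
A Ramsey argument shows how to find parts to merge (Section~\ref{sec:search}), and a linear algebra argument shows that the merges make progress, however they are chosen (Section~\ref{sec:mc}).

\section{Matroids and Decomposition-width}
\label{sec:prelim}

\subsection{Signatures}

We refer to \cite{Ox} for matroid theory. Let $M=(E,\mathcal I)$ be a matroid with $n\geq 1$ elements.
We put $f(X)=1$ if $X\in\mathcal I$ and $f(X)=0$ otherwise, and we write $\co U$ for $E\setminus U$.
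The next two definitions follow \cite{FMN1}, with the vocabulary of \cite{Str}.

\begin{definition}[Signature]
For $X,X'\subseteq U\subseteq E$, we write $X\sim_U X'$ if $f(X\cup Y)=f(X'\cup Y)$ for all $Y\subseteq\co U$.
The class of $X$ is its \emph{signature} in $U$, and $\tau(U)$ is the number of signatures in $U$.
A \emph{comparison oracle} decides, given $U$, $X$ and $X'$, whether $X\sim_U X'$.
\end{definition}

For independent $X$ and $X'$, the oracle tells whether the minors $(M/X)|\co U$ and $(M/X')|\co U$ are equal.
It also evaluates $f$, since $f(X)=1$ exactly when $X\sim_E\emptyset$. We charge time $O(n)$ for each call.

\begin{definition}[Decomposition-width]
A \emph{decomposition} of $M$ is a rooted binary tree whose leaves are the elements of $E$. We denote by $E_s$ the set of leaves below a node $s$.
The \emph{decomposition-width} of $M$ is the least $w$ for which some decomposition satisfies $\tau(E_s)\leq w$ and $\tau(\co{E_s})\leq w$ at every node.
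\end{definition}

\begin{example}
If $M$ is represented over a finite field, the signature of an independent set $X\subseteq U$ is determined by the intersection of the spans of $X$ and $\co U$.
Hence, over a fixed finite field, bounded branch-width implies bounded decomposition-width.
On the other hand, take a matroid of rank two made of $k$ parallel pairs \cite{FMN1}.
Its decomposition-width is bounded and all its separations have small order, but $\tau(U)\geq k$ if $U$ has one element from each pair.
\end{example}

\subsection{Representatives and guards}

Fix a linear order on $E$, and let $X<X'$ if the first element of the symmetric difference of $X$ and $X'$ is in $X'$.
The \emph{representative} of a signature is its least member, and $\Rep(U)$ is the set of representatives in $U$.

A \emph{guard} of $U$ is a set $Z\subseteq U$ with $|Z|<\tau(U)$ on which the members of $\Rep(U)$ have distinct traces.
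It is obtained greedily, as in Bondy's theorem \cite{Bon}: while two representatives have the same trace, add an element on which they differ. Each step increases the number of traces.

Given a field, $\rho(U)$ denotes the rank of the \emph{matrix of $U$}, whose entries are the $f(X\cup Y)$ for $X\subseteq U$ and $Y\subseteq\co U$. Note that $\rho(U)=\rho(\co U)\geq1$.

\begin{lemma}
\label{lem:basic}
Let $U,W\subseteq E$.
\begin{enumerate}
\item If $U\subseteq W$ and $R\in\Rep(W)$, then $R\cap U\in\Rep(U)$.
\item $\tau(U\cup W)\leq\tau(U)\tau(W)$. If $W$ contains a guard of $U$, then $\tau(U\cup W)\leq\tau(W)$.
\item $\rho(U)\leq\tau(U)\leq2^{\rho(U)}$, and hence $\tau(\co U)\leq 2^{\tau(U)}$.
\item If $U$ and $W$ are disjoint, then $\rho(U\cup W)\leq\rho(U)\rho(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $R\cap U$ by a smaller set with the same signature in $U$ would give a smaller set with the same signature in $W$. This proves 1.
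A member of $\Rep(U\cup W)$ is determined by its traces on $U$ and $W$, which are representatives. If $W$ contains a guard of $U$, the second trace determines the first. This proves 2.
The matrix of $U$ has $\tau(U)$ distinct rows, and a row is determined by its entries in a basis of the columns, which gives 3.
For 4, choose row bases $(X_i)$ and $(X'_j)$ for $U$ and $W$. Expanding first on $U$ and then on $W$ shows that the rows $X_i\cup X'_j$ span the matrix of $U\cup W$.
\end{proof}

In particular, a Boolean combination of boundedly many sets with bounded $\tau$ has bounded $\tau$.

\section{Enhanced Trees}

From now on, $M$ has decomposition-width at most $w$, where $w\geq2$, and $T^*$ is a decomposition which shows it. The algorithm does not know $T^*$.
The word \emph{bounded} and the notation $O(\cdot)$ refer to computable functions of $w$. We use the constants
\[
t=2^{w^2},\qquad t'=2^t,\qquad q=2^{t'+1}+1 .
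\]

\begin{definition}[Enhanced tree]
An \emph{enhanced tree} of a nonempty set $S\subseteq E$ is a rooted binary tree with set of leaves $S$, labeled as follows.
At each node $s$, the signatures in $E_s$ are numbered from $1$ to $\tau(E_s)$.
A leaf $e$ is labeled by the numbers of the signatures of $\emptyset$ and $\{e\}$.
An inner node is labeled by the table which gives the signature of a set from the signatures of its traces on the two children.
The \emph{width} of the tree is the maximum of the $\tau(E_s)$. An enhanced tree of $M$ is an enhanced tree of $E$.
\end{definition}

Signatures always refer to the whole matroid $M$.
Given an unlabeled tree of bounded width, we compute its labels and the sets $\Rep(E_s)$ from the leaves up, with $O(n)$ calls to the oracle.
Indeed, by Lemma~\ref{lem:basic}, it is enough to compare the unions of two representatives of the children.

We use the classical result on trees in the following form. The tuple is read off an accepting run of the automaton.

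\begin{theorem}[Thatcher and Wright \cite{TW}]
\label{th:tw}
Given an $MSO$ formula and a labeled binary tree, one can find a tuple which satisfies the formula, or conclude that there is none, in time linear in the tree.
The constant is a computable function of the formula and of the set of labels.
\end{theorem}

On an enhanced tree of $S$ of bounded width, ``$X$ has signature $i$ in $S$'' is expressed in $MSO$ by guessing a signature at each node and checking it against the labels.
For $U\subseteq S$, we have $X\sim_U X'$ if and only if $X\cup Y\sim_S X'\cup Y$ for all $Y\subseteq S\setminus U$.
So this relation is definable too, and so is ``$\tau(U)\leq j$'' for bounded $j$.

The next two lemmas will prevent the width of our trees from growing.

\begin{lemma}
\label{lem:split}
Every $S\subseteq E$ with $|S|\geq2$ has a partition into at least $2$ and at most $2\tau(\co S)+1$ nonempty sets $S'$, each with $\tau(\co{S'})\leq w^2$ and hence $\tau(S')\leq t$.
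\end{lemma}

\begin{proof}
Let $Z$ consist of a guard of $\co S$ and of two elements of $S$, so that $2\leq|Z|\leq\tau(\co S)+1$.
Suppress the root of $T^*$. In the resulting cubic tree, both sides of every edge have at most $w$ signatures.
The smallest subtree containing $Z$ is cut by its nodes of degree three into $2|Z|-3$ paths, and every leaf outside $Z$ hangs from an inner node of one of these paths.

Let $W$ be the set of leaves hanging from the inner nodes of one path. Then $\co W$ is the union of one side of its first edge and one side of its last edge, and $\co W$ contains $Z$.
By Lemma~\ref{lem:basic}, $\tau(\co S\cup\co W)\leq\tau(\co W)\leq w^2$.
The nonempty sets $S\cap W$ and the two singletons in $S\cap Z$ form the partition.
\end{proof}

\begin{lemma}
\label{lem:rebuild}
Let $S$ be a nonempty set with $\tau(\co S)\leq2^{t'}$, given with an enhanced tree of bounded width of a superset of $S$.
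In time $O(n^2)$, we can partition $S$ into at most $q$ sets with $\tau\leq t$, and compute for each of them an enhanced tree of width at most $t^q$.
\end{lemma}

\begin{proof}
This is clear if $|S|=1$. Otherwise, by Lemma~\ref{lem:split}, there is a partition into between $2$ and $q$ nonempty sets with $\tau\leq t$.
This property is definable on the given tree, so Theorem~\ref{th:tw} finds such a partition.
The complement of each part has at most $2^t$ signatures, so we can split the parts in the same way, down to singletons.
We then replace each split by an arbitrary binary tree. Every node corresponds to a union of at most $q$ sets with $\tau\leq t$.
\end{proof}

\section{Finding a Set with Few Signatures}
\label{sec:search}

In this section $m\geq3$ and $d\geq 2$ are bounded integers, and $E$ is partitioned into \emph{blocks} $B_v$, $v\in V$, with $\tau(B_v)\leq d$ and $\Rep(B_v)$ given.
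We call the elements of $V$ \emph{variables}, and some of them are \emph{marked}. For $S\subseteq V$, we write $\tau(S)$ for $\tau(\bigcup_{v\in S}B_v)$.

Let $L\geq m$ be an integer, computable from $m$, $t$ and $d$, which will be fixed in Lemma~\ref{lem:ramsey}.
A \emph{target} is a set $A$ of marked variables such that
\[
L\leq|A|\leq2L,\qquad \tau(A)\leq t,\qquad \tau(V\setminus A)\leq t .
\]
Trying all sets of size at most $2L$ would give a running time whose exponent depends on $w$. We avoid this by asking for less than a target.

\begin{proposition}
\label{prop:search}
There is an algorithm running in time $O(n^7)$ which either fails or returns a set $U$ of marked variables with $m\leq|U|\leq2L$ and $\tau(U)\leq t'$. It does not fail if there is a target.
\end{proposition}

\subsection{Witnesses}

For each $v$, fix a map from $[d]=\{1,\dots,d\}$ onto $\Rep(B_v)$.
A \emph{pattern} on $S\subseteq V$ is an element of $[d]^S$, and it encodes a union of representatives.
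A \emph{point} is a pattern on $V$, and $F(x)$ is the value of $f$ on the set encoded by the point $x$.
We denote by $x[S:=a]$ the point $x$ with the pattern $a$ written on $S$.

Two patterns $a,a'$ on $S$ are \emph{equivalent} if $F(x[S:=a])=F(x[S:=a'])$ for all $x$.
Since a set can be replaced block by block by representatives, this holds exactly when the encoded sets have the same signature.
So the oracle decides equivalence, and there are $\tau(S)$ classes.
Order $V$, and call a pattern \emph{reduced} if it is lexicographically least in its class.

\begin{definition}[Witness]
The \emph{witness} of two inequivalent patterns $a,a'$ on $S$ is the lexicographically least point $y$ with $F(y[S:=a])\neq F(y[S:=a'])$. We also say that $y$ is a witness of $S$.
\end{definition}

A witness is equal to $1$ on $S$. We compute it with $O(n)$ calls: each of the other variables, in order, receives the least value which keeps the two extended patterns inequivalent. By minimality,
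\begin{equation}
\label{eq:reduced}
\text{a witness of $S$ is reduced on every set disjoint from $S$.}
\end{equation}

\begin{lemma}
\label{lem:complete}
Given a set $S$ of $m$ marked variables, in time $O(n^2)$ we either fail or find a set $U$ as in Proposition~\ref{prop:search}. We do not fail if $S$ is included in a target.
\end{lemma}

\begin{proof}
The class of a pattern $a$ on $S$ is determined by the values $F(y[S:=a])$, where $y$ ranges over the witnesses of $S$.
If there are at most $t$ witnesses, then $\tau(S)\leq2^t$ and we return $S$.
Otherwise, take $t+1$ witnesses and choose, for any two of them, a variable on which they differ.
We branch by adding to $S$ one of the chosen variables which is marked, and we repeat, abandoning the sets larger than $2L$. The search tree is bounded.

If $S$ is included in a target $A$, then by \eqref{eq:reduced} two of the $t+1$ witnesses agree outside $A$. The variable chosen for them is in $A\setminus S$.
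So some branch stays inside $A$ until it returns a set.
\end{proof}

\subsection{Neighborhoods}

We now need $m$ variables of a target. For any two distinct marked variables $u,v$, we build an increasing sequence of sets of marked variables $H_\ell(u,v)=H_\ell(v,u)$, for $0\leq \ell\leq m$, starting with $H_0(u,v)=\{u,v\}$.
Let $\mathcal S_\ell$ be the family of nonempty subsets of the sets $H_\ell(u,v)$, over all pairs $u,v$.
To \emph{pack} a family of sets means to choose pairwise disjoint members greedily, until $2L+1$ are chosen or no further choice is possible.

We obtain $H_{\ell+1}(u,v)$ from $H=H_\ell(u,v)$ by applying the next two rules for every witness $y$ of every subset of $H$.
\begin{enumerate}
\item Pack the sets $S'\in\mathcal S_\ell$ which have a witness $y'$ differing from $y$ on at most $2L$ variables.
For each chosen $S'$, fix such a $y'$, and add both $S'$ and the marked variables on which $y'$ differs from $y$.
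\item For any two points $x,x'$ which agree with $y$ outside $H$, pack the sets which separate $x$ from $x'$, and add the chosen sets.
Here $D$ \emph{separates} $x$ from $x'$ if it is the union of one or two members of $\mathcal S_\ell$, it is disjoint from $H$, and $F(x[D:=b])\neq F(x'[D:=b])$ for some pattern $b$.
\end{enumerate}
By induction, the sets $H_\ell(u,v)$ have bounded size and $|\mathcal S_\ell|=O(n^2)$.
The cost is dominated by Rule~2, which makes $O(n^4)$ calls for each of the $O(n^2)$ pairs. The construction thus takes time $O(n^7)$.

Two disjoint tuples of variables, of the same length and without repetition, are \emph{twins} if exchanging them coordinate by coordinate leaves $F$ unchanged.
For tuples of bounded length, this is tested with a bounded number of calls.
Let $\mathcal C$ be the set of tuples of length less than $m$ which enumerate a member of $\mathcal S_m$. We identify a tuple with its set of entries when convenient.

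\begin{lemma}
\label{lem:ramsey}
One can compute $L$ from $m$, $t$ and $d$ so that every target $A$ satisfies one of the following:
\begin{enumerate}
\item $|H_m(u,v)\cap A|\geq m$ for some $u,v\in A$;
\item $A$ contains $m^2+1$ members of $\mathcal C$ which are pairwise twins.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that neither holds. We start from $I=A$ and shrink $I$ a fixed number of times, mostly by Ramsey's theorem.
The number of colors will always depend on $m$, $t$ and $d$ only, and not on $L$.
We can therefore choose $L$ so that $I$ is as large as needed at every step.

\emph{Step 1: a regular family of neighborhoods.}
For each pair in $I$, there is an $\ell<m$ with $H_\ell(u,v)\cap A=H_{\ell+1}(u,v)\cap A$. Call this set $K(u,v)$.
We may assume that $\ell$ and the size $k<m$ of $K(u,v)$ are the same for all pairs. For $u<v$, enumerate $K(u,v)$ as $e_1(u,v),\dots,e_k(u,v)$.

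We argue as for the canonical Ramsey theorem \cite{ER}.
By Ramsey's theorem for triples and quadruples, we may assume that the truth of $e_i(u,v)=e_j(u',v')$ depends only on $i$, $j$ and the order type of $(u,v,u',v')$.
Keep every other element of $I$, so that each kept element has a discarded successor.
Suppose now that $e_i(u,v)\in K(u',v')$ and $u\notin\{u',v'\}$.
Replacing $u$ by its successor preserves the order type, hence it preserves the value of $e_i$. By homogeneity, $e_i$ does not depend on its first argument.
Likewise, if $v\notin\{u',v'\}$, then $e_i$ does not depend on its second argument.

Let $K_0$ be the set of values of those $e_i$ which are constant. We obtain
\begin{equation}
\label{eq:disjoint}
K(u,v)\cap K(u',v')=K_0\quad\text{if }\{u,v\}\cap\{u',v'\}=\emptyset .
\end{equation}
For $u<v<v'$, let $J$ be the set of indices $i$ such that $e_i$ is not constant and $e_i(v,v')\in K(u,v)$. It does not depend on the triple.
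The tuple $C_v=(e_i(v,v'))_{i\in J}$ does not depend on $v'$, it is disjoint from $K_0$, and
\begin{equation}
\label{eq:chain}
K(u,v)\cap K(v,v')=K_0\cup C_v\quad\text{if }u<v<v' .
\end{equation}
This intersection contains $v$, and $|K_0|<m$, so $J$ is not empty.
Remove the first and the last element of $I$. By \eqref{eq:chain} and \eqref{eq:disjoint}, $K(u,v)$ contains $C_u$ and $C_v$ and is disjoint from all the other tuples $C_{v'}$.
In particular, the $C_v$ are pairwise disjoint members of $\mathcal C$.

\emph{Step 2: a common background for the witnesses.}
Since 2 fails, we may assume that no two of the $C_v$ are twins.
For each pair $u,v$, choose a pattern on $C_u\cup C_v$ which is not equivalent to its image under the exchange, and let $y_{uv}$ be the witness of these two patterns.
By \eqref{eq:reduced}, $y_{uv}$ has at most $t$ possible restrictions to $V\setminus A$. We may assume that this restriction is the same for all pairs.

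Consider Rule~1 for $H_\ell(u,v)$ and $y_{uv}$. If $u',v'$ are two other elements of $I$, then $C_{u'}\cup C_{v'}$ belongs to the family being packed, because $y_{u'v'}$ differs from $y_{uv}$ only inside $A$.
This set is included in $A\setminus K(u,v)$, so it meets no chosen set. The packing has therefore reached $2L+1$ sets, and one of them is disjoint from $A$.
The witness $y'$ fixed for that set is reduced on $A$, by \eqref{eq:reduced}, and it agrees with $y_{uv}$ on $A\setminus K(u,v)$.

Consider the point which is equal to $y'$ on $A\setminus K_0$ and to $y_{uv}$ elsewhere.
It has at most $td^m$ possible values, so we may assume that it is the same point $x$ for all pairs. Thus
\begin{equation}
\label{eq:background}
y_{uv}\text{ agrees with }x\text{ outside }K(u,v)\setminus K_0 .
\end{equation}

\emph{Step 3: moving a pattern.}
As $\tau(A)\leq t$, we may assume that for each $\alpha\in[d]^J$ the class of the restriction of $x[C_u:=\alpha]$ to $A$ does not depend on $u$.
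Then every set which separates $x[C_u:=\alpha]$ from $x[C_v:=\alpha]$ meets $A$.
By \eqref{eq:background}, Rule~2 is applied to these two points for $H_\ell(u,v)$. It chooses at most $2L$ sets, so every separating set meets a chosen one.
Hence no separating set is included in $A\setminus K(u,v)$. In other words,
\begin{equation}
\label{eq:move}
F(x[C_u:=\alpha][D:=b])=F(x[C_v:=\alpha][D:=b])
\end{equation}
for all $\alpha$ and $b$, whenever $D\subseteq A\setminus K(u,v)$ is the union of one or two members of $\mathcal S_\ell$.

\emph{Step 4: an exchange in six moves.}
Take five elements of $I$ and name them $1<2<3<4<5$.
Let $(\alpha,\beta)$ be the pattern chosen on $C_3\cup C_4$, let $D_0=K(3,4)\setminus(K_0\cup C_3\cup C_4)$, and let $b_0$ be the restriction of $y_{34}$ to $D_0$. For $i\neq j$, put
\[
G(i,j)=F(x[D_0:=b_0][C_i:=\alpha][C_j:=\beta]).
\]
By \eqref{eq:background} and the choice of $y_{34}$, we have $G(3,4)\neq G(4,3)$.
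By \eqref{eq:disjoint} and \eqref{eq:chain}, the set $D_0$ is disjoint from $K(1,3)$, $K(2,3)$, $K(4,5)$, $K(1,5)$ and $K(2,5)$.
So \eqref{eq:move} allows us to move one pattern along any of these five pairs, taking for $D$ the union of $D_0$ and of the tuple which holds the other pattern. We get
\[
G(3,4)=G(1,4)=G(1,5)=G(1,2)=G(1,3)=G(5,3)=G(4,3),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
We apply Lemma~\ref{lem:complete} to $O(n^2)$ candidates of two kinds. The first kind consists of the members of $\mathcal S_m$ of size $m$.
For the second, take each $C\in\mathcal C$ and greedily choose pairwise disjoint twins of $C$ in $\mathcal C$. If we obtain $m$ twins $C'_1,\dots,C'_m$, their first entries form a candidate.
The total time is $O(n^7)$.

Let $A$ be a target. We show that some candidate is included in a target, which is clear in case 1 of Lemma~\ref{lem:ramsey}.
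In case 2, let $C$ be one of the $m^2+1$ twins in $A$.
Any $m$ members of $\mathcal C$ meet at most $m(m-1)$ of the $m^2$ others.
So the greedy choice for $C$ succeeds, and $A$ contains pairwise disjoint twins $C''_1,\dots,C''_m$ of $C$ which meet no $C'_j$.
The exchange of $C'_j$ with $C''_j$ is a product of three exchanges with $C$, so it preserves $F$.
The product $\pi$ of these $m$ exchanges preserves $F$ and moves only marked variables. Hence $\pi(A)$ is a target, and it contains the candidate.
\end{proof}

\section{Model-checking and Enhanced Trees}
\label{sec:mc}

\subsection{Pieces}

The algorithm maintains a partition of $E$, and in each round it takes elements out of several parts to form new ones.
Removing elements from a set may increase its number of signatures, so we measure progress by a dimension instead.
Let $\FF$ be the smallest prime field with more than $t'$ elements. The ranks $\rho$ are taken over $\FF$, which has nothing to do with a representation of $M$.

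\begin{definition}[Piece]
A \emph{piece} is a nonempty set $P\subseteq E$ with a map $g$ from the subsets of $P$ to a vector space over $\FF$, such that for every $Y\subseteq\co P$ there is a linear form $h_Y$ with
\[
f(X\cup Y)=h_Y(g(X))\quad\text{for all }X\subseteq P .
\]
Its \emph{weight} is the dimension of the span of the values of $g$.
The \emph{fresh piece} on $P$ is given by the map $\gamma_P$ which sends $X$ to the unit vector indexed by its signature.
\end{definition}

The weight of a piece is at least $\rho(P)\geq1$, and a fresh piece has weight $\tau(P)$.
For $B\subseteq P$ and $z\in\FF^B$, we write $z^Y=\prod_{e\in Y}z_e$ and
\[
g^z(X)=\sum_{Y\subseteq B}z^Y\,g(X\cup Y)\qquad(X\subseteq P\setminus B).
\]
We say that $z$ is \emph{faithful} if the values of $g^z$ have the same span as those of $g$.
The set $B$ is \emph{dispensable} if some $z\in\FF^B$ is faithful, and it is \emph{essential} if it is equal to $P$ or is not dispensable.
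The empty set is not essential.
If $z'$ is a restriction of $z$, the values of $g^z$ are linear combinations of those of $g^{z'}$. So a subset of $P$ which contains an essential set is essential.

\begin{lemma}
\label{lem:drop}
Let $(P,g)$ be a piece and $W\subseteq E$. If $P\cap W$ is dispensable, then $\rho(W\setminus P)\leq\rho(W)$.
\end{lemma}

\begin{proof}
Let $z\in\FF^{P\cap W}$ be faithful. Every value of $g$ is a linear combination of values of $g^z$.
Hence every row of the matrix of $\co W\cup P$ is a linear combination of the vectors
\[
\Bigl(\,\sum_{Y'\subseteq P\cap W}z^{Y'}f(X\cup Y'\cup Y)\Bigr)_{Y\subseteq W\setminus P}\qquad(X\subseteq\co W).
\]
These are the images of the rows of the matrix of $\co W$ under a single linear map.
\end{proof}

The next lemma removes a set with few signatures from almost every piece, at no cost in weight.
Its first part isolates a least monomial in a determinant, an idea familiar from polynomial identity testing (see for instance \cite{AGKS}).

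\begin{lemma}
\label{lem:remove}
Let $U$ be a nonempty set with $\tau(U)\leq t'$ and with a guard $Z$. Let $(P,g)$ be a piece with $P\cap Z=\emptyset$ and $P\not\subseteq U$, and let $B=P\cap U$.
Then some $z\in\FF^B$ is faithful for the fresh piece on $U$, and for every such $z$, the pair $(P\setminus B,g^z)$ is a piece.
\end{lemma}

\begin{proof}
Let $\Rep(U)=\{R_1,\dots,R_r\}$ and take indeterminates $\xi_e$ for $e\in U$.
Consider the $r\times r$ matrix whose entry $(i,j)$ is the sum of the $\xi^X$ over the sets $X\sim_U R_j$ with $X\setminus B=R_i\setminus B$.
In the lexicographic order, the least monomial of column $j$ is $\xi^{R_j}$. It occurs only in row $j$, because $Z\subseteq U\setminus B$.
So $\prod_j\xi^{R_j}$ has coefficient $1$ in the determinant.

Dividing row $i$ by $\xi^{R_i\setminus B}$, we see that the determinant of the vectors $\gamma_U^z(R_i\setminus B)$ is a nonzero polynomial in $z\in\FF^B$.
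Its degree in each variable is at most $r<|\FF|$, so it does not vanish at some $z$, and this $z$ is faithful.

Now take any faithful $z$, and let $Y$ be disjoint from $P\setminus B$.
Write $\gamma_U(Y\cap U)=\sum_j c_j\gamma_U^z(X_j)$ with $X_j\subseteq U\setminus B$, and let $Y_0=Y\setminus U$. For all $X\subseteq P\setminus B$, we have
\[
f(X\cup Y)=\sum_j c_j\sum_{Y'\subseteq B}z^{Y'}f(X\cup Y'\cup X_j\cup Y_0)=\sum_j c_j\,h_{X_j\cup Y_0}(g^z(X)),
\]
which is a linear form in $g^z(X)$.
\end{proof}

A piece $(P,g)$ is \emph{stored} if we have a set $S\supseteq P$ with $\tau(S)\leq t$, an enhanced tree of $S$ of width at most $t^q$, and a vector $z\in\FF^{S\setminus P}$ with $g=\gamma_S^z$.
Its weight is then at most $t$, so $\tau(P)$ and $\tau(\co P)$ are at most $t'$.
If Lemma~\ref{lem:remove} is applied to a stored piece, the result is stored with the same tree and a longer vector $z$.

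\begin{remark}
\label{rem:def}
On an enhanced tree of $S$ of bounded width, the value of $\gamma_S^z(X)$ is definable in $MSO$ from $X$ and from $z$, seen as a coloring of some leaves.
Indeed, the corresponding vector for $E_s$ lies in the bounded set $\FF^{\tau(E_s)}$, and it is obtained from the vectors of the two children by extending the table of $s$ bilinearly.
Hence ``faithful'' and ``essential'' are definable, both for fresh pieces and for stored pieces.
\end{remark}

\subsection{Merging pieces}

We now fix
\[
d=2^{t'w},\qquad m=t'qt+t',
\]
and we take $L$ from Lemma~\ref{lem:ramsey}.

Let $(P,g)$ be stored and let $B\subseteq P$. The \emph{profile} of $B$ is the matrix of the vectors $g(X\cup Y)$, for $X\subseteq B$ and $Y\subseteq P\setminus B$, without its repeated rows and columns and up to their order.
Two sets $X,X'$ give the same row exactly when $X\sim_B X'$: one direction holds for every piece, and the other holds because $g=\gamma_S^z$.
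So the profile has $\tau(B)$ rows and $\tau(P\setminus B)$ columns. It is \emph{small} if both numbers are at most $d$.

There are boundedly many small profiles, and each is definable by Remark~\ref{rem:def}.
With Theorem~\ref{th:tw}, we compute a list $\mathcal L(P)$ containing one essential set for each small profile which is the profile of an essential set.
The list is not empty, since $P$ is essential and has a small profile.

\begin{lemma}
\label{lem:exist}
Suppose that $E$ is partitioned into at least $L$ stored pieces. There are a family $\mathcal P$ of between $L$ and $2L$ pieces and sets $B_P\in\mathcal L(P)$, for $P\in\mathcal P$, whose union $A$ satisfies $\tau(A)\leq t$ and $\tau(\co A)\leq t$.
\end{lemma}

\begin{proof}
Say that a piece $P$ is \emph{active} at a node $s$ of $T^*$ if $P\cap E_s$ is essential.
All pieces are active at the root, at most one is active at a leaf, and a piece active at a node is active at its parent.
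Let $s$ be a lowest node with at least $L$ active pieces, and let $s_1,s_2$ be its children.
Choose a family $\mathcal P$ of between $L$ and $2L$ pieces active at $s$, which contains all those active at $s_1$ or at $s_2$.

Let $A_i$ be the union of the sets $P\cap E_{s_i}$ for $P\in\mathcal P$.
Every piece outside $\mathcal P$ meets $E_{s_i}$ in a dispensable set. Removing these pieces one at a time by Lemma~\ref{lem:drop} gives $\rho(A_i)\leq\rho(E_{s_i})\leq w$.
Hence $A=A_1\cup A_2$ satisfies $\rho(A)\leq w^2$.

For $P\in\mathcal P$, the set $P\cap A=P\cap E_s$ is essential. Its profile is small, because the complements of $P\cap E_s$ and of $P\setminus E_s$ have at most $t'w$ signatures.
An entry of the matrix of $A$ has the form $h_{X_2\cup Y_2}(g(X_1\cup Y_1))$, where $X_1,Y_1$ are the parts of the row and of the column inside $P$, and $X_2,Y_2$ are the parts outside.
So replacing $P\cap A$ by the member of $\mathcal L(P)$ with the same profile changes only the order and the multiplicities of rows and columns.
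After doing this for each $P\in\mathcal P$, we still have $\rho(A)\leq w^2$, and we conclude by Lemma~\ref{lem:basic}.
\end{proof}

\begin{lemma}
\label{lem:round}
From a partition of $E$ into at least $L$ stored pieces, we can compute in time $O(n^8)$ a partition into stored pieces of smaller total weight.
\end{lemma}

\begin{proof}
We first guess the sets of Lemma~\ref{lem:exist} by color-coding \cite{AYZ}.
Number the pieces from $1$ and take a prime $p$ with $n<p\leq2n$.
By \cite{FKS}, for any set of at most $2L$ pieces, one of the maps $i\mapsto(ai\bmod p)\bmod(2L)^2$ with $0<a<p$ is injective on this set.
We try each of these maps, with each assignment of a position in the lists to its values (a position beyond the end of a list stands for its last member).
This gives $O(n)$ ways to choose a set $B_P\in\mathcal L(P)$ for every piece, and one of them extends the choice of Lemma~\ref{lem:exist}.

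For each choice, the sets $B_P$ are the marked blocks, and every remaining element is an unmarked block.
The tree which stores $P$, restricted to $B_P$, has bounded width by Lemma~\ref{lem:basic}, so we can compute $\Rep(B_P)$.
For some choice there is a target. Thus Proposition~\ref{prop:search} eventually returns a union $U$ of between $m$ and $2L$ sets $B_P$ with $\tau(U)\leq t'$.
By joining their trees, we get an enhanced tree of $U$ of bounded width, then $\Rep(U)$ and a guard $Z$.

We treat each piece $(P,g)$ which meets $U$ as follows.
\begin{itemize}
\item If $P\subseteq U$, we discard it.
\item Otherwise, if $P\cap Z=\emptyset$, we replace it by the piece $(P\setminus U,g^z)$ of Lemma~\ref{lem:remove}. The vector $z$ is found on the tree of $U$, by Remark~\ref{rem:def}.
\item Otherwise, we discard it and partition $P\setminus U$ into fresh stored pieces by Lemma~\ref{lem:rebuild}. This applies since $\tau(\co P\cup U)\leq t'^2\leq2^{t'}$.
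\end{itemize}
Finally, we partition $U$ into fresh stored pieces by Lemma~\ref{lem:rebuild}.

At least $m-t'+1$ pieces meet $U$ and avoid $Z$. Each of them meets $U$ in an essential set, so it disappears or loses weight.
We have created at most $t'q$ fresh pieces, each of weight at most $t$. As $m-t'+1>t'qt$, the total weight decreases.
\end{proof}

\subsection{From Matroids to Trees}

The logic $MSO_M$ has variables for elements and sets, and the relations $=$, $\in$ and $indep$.
The logic $CMSO_M$ also has predicates for the size of a set modulo a fixed integer. Our main result is the following.

\begin{theorem}
\label{th:main}
There are a computable function $\eta$ and a deterministic algorithm as follows.
Let $w\geq2$ and let $M$ be a matroid with $n$ elements and decomposition-width at most $w$, given by a comparison oracle.
The algorithm computes in time $\eta(w)n^9$ an enhanced tree $T$ of $M$ of width at most $2^{3w^4}$.
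Moreover, from $w$ and a $CMSO_M$ formula $\phi(\vec x)$, one can compute an $MSO$ formula $\widehat\phi(\vec x)$ such that, for all values $\vec a$ of the free variables,
\[
(M,\vec a)\models\phi\iff(T,\vec a)\models\widehat\phi .
\]
\end{theorem}

\begin{proof}
Start with the fresh pieces on the singletons, whose total weight is at most $2n$.
After at most $2n$ applications of Lemma~\ref{lem:round}, fewer than $L$ pieces remain.
Restrict the tree of each piece to this piece and join these trees. By Lemma~\ref{lem:basic}, we obtain an enhanced tree of $M$ of bounded width.

On this tree, ``$\tau(\co S)\leq w^2$'' is definable.
By Lemma~\ref{lem:split} and Theorem~\ref{th:tw}, we can thus split $E$ recursively down to singletons, each time into at most $2w^2+1$ sets with this property.
As in Lemma~\ref{lem:rebuild}, this gives an enhanced tree $T$ of width at most $t^{2w^2+1}\leq2^{3w^4}$.

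The translation is done as in \cite{Str}. We relativize all variables to the leaves, and we replace $indep(X)$ by the formula saying that $X$ and $\emptyset$ have the same signature at the root.
A counting predicate is expressed by guessing a residue at each node.
\end{proof}

The value of $w$ need not be known. We try $w=2,3,\dots$, stopping each run when it exceeds its time bound or finds no continuation, and we accept the first tree of width at most $2^{3w^4}$.
Its labels are computed with the oracle, so it describes $M$ correctly.

In the next statement, the \emph{model-checking problem} takes a matroid, a formula and values for its free variables. The encoding of matroids is arbitrary, provided that it lists the ground set.

\begin{corollary}
\label{cor:iff}
For every class of encoded matroids, the following are equivalent.
\begin{enumerate}
\item The model-checking problem of $CMSO_M$ is fixed-parameter tractable, the parameters being the decomposition-width and the formula.
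\item Deciding $X\sim_U X'$ is fixed-parameter tractable, the parameter being the decomposition-width.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorems~\ref{th:main} and~\ref{th:tw} show that 2 implies 1. Conversely, $X\sim_U X'$ is expressed by the formula
$\forall Y\,[\,Y\cap U=\emptyset\Rightarrow(indep(X\cup Y)\Leftrightarrow indep(X'\cup Y))\,]$.
\end{proof}

A class is called \emph{pigeonhole} in \cite{FMN1} if its decomposition-width is bounded by a function of its branch-width.
For such a class, the same equivalence holds with branch-width as the parameter, and the dependence on the parameter is computable if this function is.
The classes of \cite{FMN1,FMN2,Hli,Str} satisfy condition 2 by the algorithms of these articles, of which we do not give new proofs.

\section{Extensions and Applications}

\subsection{Explicit descriptions}

A \emph{list of constraints} for $M$ is a list of pairs $(Q,b)$, with $Q\subseteq E$ and $b\in\mathbb N$, such that a set $X$ is independent exactly when $|X\cap Q|\leq b$ for all pairs.
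One gets such a list from the circuits, from the rank and the non-spanning circuits, or from the cyclic flats with their ranks.

\begin{corollary}
\label{cor:explicit}
On the class of all matroids, given by a list of constraints or by the list of their bases, the model-checking problem of $CMSO_M$ is fixed-parameter tractable in the decomposition-width and the formula.
\end{corollary}

\begin{proof}
By symmetry, it is enough to decide in polynomial time whether some $Y\subseteq\co U$ makes $X\cup Y$ independent and $X'\cup Y$ dependent.
With constraints, this holds if and only if $X$ is independent and, for some pair $(Q,b)$,
\[
|X'\cap Q|+\rank(X\cup(Q\setminus U))-|X|>b .
\]
The rank is computed greedily. With bases, it holds if and only if $X'\cup(B\setminus U)$ is dependent for some base $B\supseteq X$.
\end{proof}

For matroids of fixed rank, the circuits can be listed in polynomial time with an independence oracle.
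The corollary thus applies, for instance, to configurations of points in the rational plane, which do not form a pigeonhole class \cite{FMN2}.

\subsection{Hypergraphs}

The construction of the tree does not use the matroid axioms. It only needs that $\mathcal I$ is not empty, and that we can evaluate $f$ and compare.
For a hypergraph given by the list of its edges, both tasks take polynomial time: $X\sim_U X'$ holds when the edges with trace $X$ on $U$ and those with trace $X'$ have the same traces on $\co U$.
The rank-width of a hypergraph \cite{Boj} is defined like the decomposition-width, with $\rho$ over $\FF_2$ in place of $\tau$.

\begin{corollary}
Given the edges of a hypergraph of rank-width $k$, one can compute in fixed-parameter time a decomposition whose rank-width is bounded by a computable function of $k$.
Model-checking of counting monadic second-order logic, with a predicate ``$X$ is an edge'' on sets of vertices, is fixed-parameter tractable in $k$ and the formula.
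\end{corollary}

\begin{proof}
If there is no edge, any tree will do. Otherwise, apply Theorem~\ref{th:main} with $w=2^k$ and use Lemma~\ref{lem:basic}.
In the translation, the signature of an edge replaces that of $\emptyset$.
\end{proof}

\subsection{The role of the hypotheses}

Two known constructions show why our hypotheses cannot be replaced by the usual ones.

\paragraph{Independence oracles}
We follow the adversary argument of Seymour \cite{Sey}. Take $r\geq5$ disjoint pairs, and declare a set independent if it has at most $r$ elements and contains at most one pair.
This is the free spike, and declaring one transversal of the pairs dependent gives another matroid.
The sentence ``some circuit is a hyperplane'' distinguishes the two, and deciding it requires $2^r$ calls to an independence oracle.
Yet all these matroids have decomposition-width at most $12$.
Indeed, if $U$ is a union of pairs, the signature of $X\subseteq U$ is determined by three data: whether $X$ contains zero, one or more pairs, whether it misses a pair of $U$, and whether it is the trace of the special transversal.

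\paragraph{Branch-width}
To a simple graph, associate as in \cite{FMN2} the matroid of rank three on its vertices and edges whose non-spanning circuits are the triples $\{u,uv,v\}$.
These matroids have bounded branch-width and short lists of constraints. With the vertex set as a free variable, one formula expresses that the graph is $3$-colorable.
So Corollary~\ref{cor:explicit} fails for branch-width, unless $\mathrm P=\mathrm{NP}$.

\section{Conclusion}

We have shown that a matroid which admits a narrow enhanced tree can be given one in fixed-parameter time, as soon as its minors can be compared.
The translation of formulas from matroids to trees is thereby made effective on the whole range where such trees exist, under a hypothesis which is necessary.

We have not optimized the exponent $9$, and Ramsey's theorem makes the function $\eta$ very large. Two questions remain open.
\begin{itemize}
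\item Can a decomposition of width polynomial in the optimum be found in fixed-parameter time?
\item The spikes above use a single dependence which no small test reveals. On a pigeonhole class with finitely many excluded minors, can comparison be simulated efficiently with an independence oracle when the branch-width is bounded?
\end{itemize}

\end{document}
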